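\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\Ans}{\bm{\Delta}}
\newcommand{\Cp}{C_{\mbox{\tiny PCSI-II}}}
\newcommand{\Cb}{\overline{C}_{\mbox{\tiny PCSI-II}}}

\begin{document}
\title{\Large A Short Proof of the Capacity of Single Server Private
Information Retrieval with Private Coded Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\allowdisplaybreaks

\begin{abstract}
In the PIR-PCSI-II problem, a user holds a random linear combination of $M$ of
the $K$ messages stored at a server, and retrieves one of these $M$ messages
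while hiding both its index and the support of the combination. Lu and Jafar,
completing work of Heidarzadeh, Kazemi and Sprintson, showed that the capacity
(supremum over fields) is $\max(2/K,1/(K-M+1))$. The existing proof has two
parameter regimes, each with its own converse and its own scheme. We give a
short, self-contained proof for all $2\le M\le K$ at once. The converse orders
the messages greedily by conditional entropy, after which the decodability of
one message from one linear combination implies the whole bound. For
achievability, one query serves both regimes, and the answer is a coset of the
larger of two codes. With a few more lines, the argument also gives the
capacity when only a fraction $\alpha$ of the side information is stored, for
every $\alpha\in[0,1]$.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) asks how a user can fetch a message from a
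database without disclosing which one it wants \cite{CGKS}. Its capacity is the
best possible ratio of message size to download \cite{SJ}. With one server,
perfect privacy forces the user to download the entire database \cite{CGKS}.
Kadhe et al.\ \cite{Kadhe} showed that this changes if the user has side
information unknown to the server.

Heidarzadeh, Kazemi and Sprintson \cite{HKS19,HKS21} introduced PIR with
private coded side information (PIR-PCSI). Here the user knows one linear
combination of $M$ of the $K$ messages, and must hide its support along with
the demand. In the setting PIR-PCSI-II the demand lies in the support. They
achieved the rate $1/(K-M+1)$ with generalized Reed--Solomon (GRS) codes,
proved it optimal for $M>(K+1)/2$, and conjectured that it is always optimal.
Lu and Jafar \cite{LJ} disproved the conjecture by showing that the capacity is
$2/K$ for $2\le M\le (K+1)/2$. The resulting formula,
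$\max(2/K,1/(K-M+1))$, is the main theorem of \cite{LJ}.

The proof of this formula has four parts. For $M\le (K+1)/2$, the converse in
\cite{LJ} combines decoding conditions for $M-1$ overlapping supports to bound
the residual entropy of $2M-2$ messages, repeats this for every set of that
size, and passes to all $K$ messages by a subset entropy inequality. The
matching scheme uses a matrix representation of the field and a lemma on the
distribution of the rows of these matrices. For $M>(K+1)/2$, a different
converse and a different scheme are taken from \cite{HKS21}.

Our contribution is a proof that needs no division into regimes. The main
simplification is in the converse. Given the answer, list the messages so that
each is the most uncertain one given its predecessors. The successive
conditional entropies, in units of the message size, satisfy
\begin{align}
h_1\ge h_2\ge\cdots\ge h_K\ge0,\qquad h_1+h_M\le 1. \label{eq:idea}
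\end{align}
The last inequality holds because the server must consider it possible that the
user wants the first message and holds a combination of the first $M$. Nothing
else is needed. For instance, if $K=5$ and $M=3$, the uncertainty left by the
answer is at most $2h_1+3h_3\le 5/2$, so the download is at least $5-5/2$. In
general the sum of the $h_k$ is largest at $(\frac12,\ldots,\frac12)$ or at
$(1,\ldots,1,0,\ldots,0)$ with $M-1$ ones. These two points account for the two
terms in the capacity. We realize them by two codes that share one query and
one decoding rule.

Several ingredients come from earlier work. That privacy makes every demand and
support decodable with some coefficients is \cite[Lemma 1]{HKS21}; we reprove
the instance we need. Extracting a second message from the same linear
combination is a step in the converse of \cite{LJ}. Greedy ordering is a
standard device for submodular functions \cite{NWF}, and describing data by a
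coset goes back to Wyner \cite{Wyner}. Our two codes are, up to scaling, the
kernels of the subfield alignment scheme of \cite{LJ} and of the GRS scheme of
\cite{HKS19,HKS21}, and the latter already hides the demand by rescaling the
coefficients. What is new, to our knowledge, is the reduction of the converse
to \eqref{eq:idea}, the common query for the two codes, and the storage
trade-off that follows from them.

Section \ref{sec:state} defines the problem and Section \ref{sec:main} states
the results. Section \ref{sec:cap} contains the entire proof of the capacity
formula. Section \ref{sec:alpha} derives the storage trade-off, and Section
\ref{sec:con} concludes.

\emph{Notation}: We write $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$, and
$\W_{\Sc}=(\W_k)_{k\in\Sc}$. The nonzero elements of the finite field $\F_q$
form $\F_q^\times$. Random variables are in bold, and entropies are to base
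$q$.

\section{Problem Statement}\label{sec:state}
\subsection{Capacity of PIR-PCSI-II}
We use the model of \cite{LJ}. Let $2\le M\le K$. The server holds independent
messages $\W_1,\ldots,\W_K$, each uniform on $\F_q^L$. The support $\bm{\Sc}$
is a uniform $M$-subset of $[K]$, and the demand $\bm\theta$ is uniform on
$\bm{\Sc}$. Independently of these, a vector $\bm\Lambda$ is drawn uniformly
from $(\F_q^\times)^M$. We label its entries $\bm\lambda_k$, $k\in\bm{\Sc}$, in
increasing order of $k$. The user knows $\bm\theta,\bm{\Sc},\bm\Lambda$ and the
coded side information (CSI)
\begin{align}
\Y^{[\bm{\Sc},\bm\Lambda]}=\sum_{k\in\bm{\Sc}}\bm\lambda_k\W_k .
\end{align}
The user sends a discrete random query $\Q$, where
$(\Q,\bm\theta,\bm{\Sc},\bm\Lambda)$ is independent of $\W_{[K]}$. The answer
$\Ans$ is a function of $(\Q,\W_{[K]})$ with values in an alphabet
$\mathcal{A}_{\Q}$. A scheme must satisfy
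\begin{align}
&\text{[Privacy]} && I(\bm\theta,\bm{\Sc};\Q,\W_{[K]})=0,\label{eq:priv}\\
&\text{[Correctness]} &&
H(\W_{\bm\theta}\mid\Ans,\Q,\Y^{[\bm{\Sc},\bm\Lambda]},
\bm{\Sc},\bm\Lambda,\bm\theta)=0.\label{eq:corr}
\end{align}
Its download cost is $D=\mathbb{E}[\log_q|\mathcal{A}_{\Q}|]$ and its rate is
$L/D$. The capacity $\Cp(q)$ is the supremum of the rate over all $L$ and all
schemes, and the supremum capacity is $\Cp^{\sup}=\sup_q\Cp(q)$.

\subsection{Capacity with Partially Stored CSI}
Let $\alpha\in[0,1]$. Following \cite{LJ}, suppose that the user keeps only
$\overline{\Y}^{[\Sc,\Lambda]}=f_{\Sc,\Lambda}(\Y^{[\Sc,\Lambda]})$, for
functions $f_{\Sc,\Lambda}$ of its choice such that
$H(\overline{\Y}^{[\Sc,\Lambda]})\le\alpha L$ for all $\Sc,\Lambda$. Then
$\overline{\Y}$ replaces $\Y$ in \eqref{eq:corr}, and the resulting capacity is
denoted by $\Cb(q,\alpha)$. This variant is used only in Theorem
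\ref{thm:alpha}.

\section{Main Results}\label{sec:main}
Throughout the paper, let
\begin{align}
N=\max(K/2,\;M-1).
\end{align}

\begin{theorem}[{\cite[Theorem 1]{LJ}, with \cite{HKS21} for $M>(K+1)/2$}]
\label{thm:cap}
For all $2\le M\le K$,
\begin{align}
\Cp^{\sup}=\frac1{K-N}=
\begin{cases}
\frac2K, & 2\le M\le\frac{K+1}2,\\
\frac1{K-M+1}, & \frac{K+1}2<M\le K.
\end{cases}
\end{align}
\end{theorem}
The proof is in Section \ref{sec:cap}. Its converse applies to all fields, all
message sizes, and all schemes, linear or not.

Characterizing the capacity with partially stored CSI is proposed as future
work in \cite{LJ}. For the supremum capacity of PIR-PCSI-II, our proof gives
the answer.

\begin{theorem}\label{thm:alpha}
For all $2\le M\le K$ and $\alpha\in[0,1]$,
\begin{align}
\Big(\sup_q\Cb(q,\alpha)\Big)^{-1}
=\max\big((1-\alpha)K,\;(1-\alpha)N+\alpha(K-N)\big).\label{eq:trade}
\end{align}
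\end{theorem}
The proof is in Section \ref{sec:alpha}. If $N=K/2$, the right side equals
$K-N$ exactly when $\alpha\ge1/2$. If $N>K/2$, it does so only at $\alpha=1$.
Hence half of the CSI is redundant when $M\le(K+2)/2$ and none is redundant
otherwise, which recovers \cite[Theorem 2]{LJ}.

\section{Proof of Theorem \ref{thm:cap}}\label{sec:cap}
\subsection{Converse}\label{sec:conv}
Fix a query $Q$ of positive probability, and condition on $\Q=Q$ throughout.
The messages are still independent and uniform, and $\Ans$ is now a fixed
function of them.

Relabel the messages greedily: for $k=1,\ldots,K$, let $\W_k$ be a remaining
message of largest entropy given $(\Ans,\W_{[k-1]})$. Put
$h_k=H(\W_k\mid\Ans,\W_{[k-1]})/L$. By the greedy choice, and since
conditioning does not increase entropy,
\begin{align}
Lh_k\ge H(\W_{k+1}\mid\Ans,\W_{[k-1]})\ge Lh_{k+1},\qquad k<K.\label{eq:mono}
\end{align}

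By privacy, the event $(\bm\theta,\bm{\Sc})=(1,[M])$ has positive probability
given $Q$. So does the event $(\bm\theta,\bm{\Sc},\bm\Lambda)=(1,[M],\Lambda)$
for some $\Lambda$. This event is independent of the messages, so correctness
says that $\W_1$ is a function of $\Ans$ and
$\Y=\lambda_1\W_1+\cdots+\lambda_M\W_M$. Therefore
\begin{align}
L\ge H(\Y\mid\Ans)&=H(\W_1\mid\Ans)+H(\Y\mid\Ans,\W_1)\notag\\
&\ge Lh_1+H(\Y\mid\Ans,\W_{[M-1]})=L(h_1+h_M).\label{eq:key}
\end{align}
The last step holds because $\lambda_M\ne0$, so that $\Y$ and $\W_M$ determine
each other given $\W_{[M-1]}$. It follows that
\begin{align}
\sum_{k=1}^Kh_k\le(M-1)h_1+(K-M+1)h_M\le Nh_1+(K-N)h_M\le N.\label{eq:sum}
\end{align}
The first inequality uses \eqref{eq:mono}, the second uses $N\ge M-1$ and
$h_1\ge h_M$, and the third uses $K-N\le N$ and \eqref{eq:key}. Finally, by the
chain rule,
\begin{align}
\log_q|\mathcal{A}_Q|\ge H(\Ans)=KL-H(\W_{[K]}\mid\Ans)
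=L\Big(K-\sum_{k=1}^Kh_k\Big)\ge(K-N)L.\label{eq:down}
\end{align}
This holds for every $Q$, so $D\ge(K-N)L$.\hfill$\square$

\subsection{Achievability}\label{sec:ach}
Let $L=1$ and $q=r^2$, where $r\ge K$ is a prime power. Fix distinct elements
$a_1,\ldots,a_K$ of the subfield $\F_r\subset\F_q$, and fix
$\omega\in\F_q\setminus\F_r$. Consider two additive subgroups of $\F_q^K$,
\begin{align}
\Cc_1=\F_r^K,\qquad
\Cc_2=\{(p(a_1),\ldots,p(a_K)): p\in\F_q[z],\ \deg p\le M-2\}.
\end{align}
Their sizes are $q^{K/2}$ and $q^{M-1}$. Let $\Cc$ be one of larger size, so
that $|\Cc|=q^N$. For a demand $\theta$ and a support $\Sc\ni\theta$, define
the nonzero constants
\begin{align}
c_\theta=\omega,\qquad
c_k=\prod_{j\in\Sc\setminus\{\theta,k\}}\frac{a_\theta-a_j}{a_k-a_j}\in\F_r
\quad\text{for }k\in\Sc\setminus\{\theta\},
\end{align}
where an empty product is $1$.

\begin{lemma}\label{lem:code}
If $x\in\Cc_1\cup\Cc_2$ and $\sum_{k\in\Sc}c_kx_k=0$, then $x_\theta=0$.
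\end{lemma}
\begin{proof}
Let $s=\sum_{k\in\Sc\setminus\{\theta\}}c_kx_k$, so that
$\omega x_\theta+s=0$. If $x\in\Cc_1$, then $s$ and $x_\theta$ lie in $\F_r$
while $\omega$ does not, so $x_\theta=0$. If $x\in\Cc_2$, then $s=x_\theta$ by
Lagrange interpolation at the $M-1$ points $a_k$, $k\in\Sc\setminus\{\theta\}$.
Since $\omega\ne-1$, again $x_\theta=0$.
\end{proof}

The query is $\Q=(\bm v_1,\ldots,\bm v_K)$, where $\bm v_k=\bm\lambda_k/c_k$
for $k\in\Sc$, and the other $\bm v_k$ are drawn independently and uniformly
from $\F_q^\times$. For every $(\theta,\Sc)$ the query is uniform on
$(\F_q^\times)^K$ and independent of the messages, so privacy holds.

The server computes $\X=(\bm v_1\W_1,\ldots,\bm v_K\W_K)$ and returns the coset
$\Ans=\X+\Cc$. There are $q^{K-N}$ cosets, so $D=K-N$.

The CSI is $\Y=\sum_{k\in\Sc}c_k\X_k$. To decode, the user picks any $\X'$ in
the coset with $\sum_{k\in\Sc}c_k\X'_k=\Y$; one exists because $\X$ qualifies.
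Lemma \ref{lem:code}, applied to $\X'-\X$, gives $\X'_\theta=\X_\theta$. Thus
$\W_\theta=\X'_\theta/\bm v_\theta$, and the proof of Theorem \ref{thm:cap} is
complete.\hfill$\square$

\begin{remark}
Nothing is lost in field size when only one code is wanted. For $\Cc_1$ we may
take $c_k=1$ for $k\ne\theta$, so the rate $2/K$ is achieved whenever $q$ is a
square, as in \cite{LJ}. For $\Cc_2$ we need only distinct $a_k\in\F_q$ and
$\omega\notin\{0,-1\}$, so the rate $1/(K-M+1)$ is achieved whenever
$q\ge\max(K,3)$.
\end{remark}

\begin{example}
Let $K=5$, $M=3$, $q=25$ and $a_k=k \bmod 5$. For $\theta=1$ and
$\Sc=\{1,2,3\}$, the CSI is $\Y=\omega\X_1+2\X_2-\X_3$. Choose $\omega$ with
$\omega^2=2$, and write $\X_k=\bm A_k+\omega\bm B_k$ with
$\bm A_k,\bm B_k\in\F_5$. The coset of $\Cc_1$ amounts to
$\bm B_1,\ldots,\bm B_5$ and costs $5/2$. The $\omega$-component of $\Y$ is
$\bm A_1+2\bm B_2-\bm B_3$, which then reveals $\bm A_1$. The coset of $\Cc_2$
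amounts to $\X_k-2\X_{k+1}+\X_{k+2}$, $k\in[3]$, and costs $3$. Adding the
first of these to $\Y$ gives $(1+\omega)\X_1$. Both answers work with the same
query, and the server sends the cheaper one.
\end{example}

\section{Proof of Theorem \ref{thm:alpha}}\label{sec:alpha}
\subsection{Converse}
Since $\overline{\Y}$ is a function of $\Y$ for fixed $(\Sc,\Lambda)$, Section
\ref{sec:conv} applies unchanged. For the $\Lambda$ chosen there, $\W_1$ is now
a function of $(\Ans,\overline{\Y})$, so
$h_1\le H(\overline{\Y})/L\le\alpha$. By \eqref{eq:mono}, $\sum_kh_k\le\alpha
K$. By \eqref{eq:sum}, \eqref{eq:key} and $2N\ge K$, also
\begin{align}
\sum_{k=1}^Kh_k\le Nh_1+(K-N)(1-h_1)\le K-N+(2N-K)\alpha.
\end{align}
Substituting these two bounds into \eqref{eq:down} and averaging over the query
shows that $D/L$ is at least the right side of \eqref{eq:trade}.

\subsection{Achievability}
Use the field and the query of Section \ref{sec:ach}, with one query for all
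$L$ symbol positions. Each position is assigned, publicly and in advance, to
one of three modes.
\begin{enumerate}
\item The user stores nothing and downloads all $K$ symbols. The storage and
download are $(0,K)$.
\item The user stores the coset $\Y+\F_r$ and downloads $\X+\Cc_1$. The storage
and download are $(1/2,K/2)$. To decode, the user picks $\X'\in\X+\Cc_1$ with
$\sum_{k\in\Sc}c_k\X'_k\in\Y+\F_r$. Then $x=\X'-\X$ lies in $\F_r^K$ and
$\omega x_\theta\in\F_r$, which forces $x_\theta=0$.
\item The user stores $\Y$ and downloads $\X+\Cc$. The storage and download are
$(1,K-N)$.
\end{enumerate}
What is stored does not depend on $\theta$. The query does not depend on the
modes, so the scheme remains private.

Suppose that $\alpha$ is rational, and choose $L$ with $\alpha L$ an integer.
If $\alpha\le1/2$, put $2\alpha L$ positions in mode 2 and the rest in mode 1,
which gives $D/L=(1-\alpha)K$. If $\alpha\ge1/2$, put $(2\alpha-1)L$ positions
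in mode 3 and the rest in mode 2, which gives
$D/L=(1-\alpha)N+\alpha(K-N)$. In both cases the storage is $\alpha L$ and the
converse is met. For irrational $\alpha$, take rational values increasing to
$\alpha$ and use the continuity of the right side of
\eqref{eq:trade}.\hfill$\square$

\section{Conclusion}\label{sec:con}
Once the messages are ordered greedily, the converse for PIR-PCSI-II rests on
the single inequality $h_1+h_M\le1$. Its two extremal profiles are attained by
a subfield code and a Reed--Solomon code under a common query. This proves the
capacity formula in both regimes and determines the cost of storing only part
of the side information. The capacity over a general fixed field, and the
storage trade-off when the demand may lie outside the support, are further
questions from \cite{LJ} that we have not addressed.

\end{document}
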